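\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\MRS}{\mathrm{MR}}
\newcommand{\HS}{\mathcal{L}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{|\!|\!|}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
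\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Large Deviations by Quasi-Continuity]{Large Deviations in the Critical Variational Setting by Quasi-Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle (LDP) of Theewis and Veraar for quasilinear stochastic evolution equations with small noise in the critical variational setting. The hypotheses, the path space and the rate function are unchanged, so gradient noise, critical nonlinearities and non-compact Gelfand triples are covered. The proof rests on one stability estimate, which comes from It\^o's formula for the logarithm of the energy and applies to deterministic controls and to noise alike. This estimate yields well-posedness of the skeleton equation, and it shows that the solution stays close to a skeleton solution when the noise stays close to the corresponding control. The LDP then follows from Schilder's theorem.
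\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the small-noise large deviations of
\begin{equation}\label{eq:SPDE}
\ddd Y^\eps(t)=-A(t,Y^\eps(t))\dd t+\sqrt{\eps}B(t,Y^\eps(t))\dd W(t),\qquad Y^\eps(0)=x,
\end{equation}
in the \emph{critical variational setting} of Agresti and Veraar \cite{AV}. In this setting the equation is posed on a Gelfand triple $(V,H,V^*)$, the coefficients are quasilinear and locally Lipschitz, and the noise may be of gradient type. The embedding $V\hookrightarrow H$ need not be compact, and the coefficients are only measurable in time. Theewis and Veraar \cite[Th.~2.6]{TV} proved that the conditions for global well-posedness already imply the LDP on $C([0,T];H)\cap L^2(0,T;V)$. Among other applications, this settled the case of the 2D Navier--Stokes equations with transport noise on unbounded domains \cite[\S5]{TV}. Our goal is a simpler proof of their theorem in its full generality.

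Most LDPs for variational equations, see e.g.\ \cite{CM,Liu,PSZZ}, are obtained from the weak convergence approach of Budhiraja and Dupuis \cite{BD}, and so is the one in \cite{TV}. There the skeleton equation is solved first, through a linear maximal regularity theory, a fixed point argument and a blow-up criterion. The Yamada--Watanabe and Girsanov theorems then produce a controlled stochastic equation. Finally, the two conditions of the criterion in \cite{MSZ} are checked separately, one by a time discretization of the solutions and the other with a stochastic Gronwall inequality. The only other proof we know is the extension by Theewis \cite{Th} to non-coercive equations, which builds on \cite{TV} and takes the same route.

We use none of these steps. Their place is taken by two observations.
\begin{itemize}[label=$-$]
\item A control with $\frac12\|\psi\|_{L^2}^2\le R$ satisfies $\int_0^t(h,\psi)\dd s\le R+\frac12\int_0^t\|h\|^2\dd s$. The noise $\sqrt\eps\dd W$ satisfies the same inequality, outside an event of probability at most $e^{-R/\eps}$. Inserted into It\^o's formula for the logarithm of the energy, this gives one stability estimate for both equations: approximate solutions are close to solutions (Proposition~\ref{prop:stability}).
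\item Let $u^\psi$ solve the skeleton equation and let $\Phi$ be a step function, with values in the finite rank operators from the noise space to $V$, that approximates $B(\cdot,u^\psi)$. Then the explicit process
\[
u^\psi+\int_0^\cdot\Phi\,(\sqrt\eps\dd W-\psi\dd s)
\]
is an approximate solution to \eqref{eq:SPDE} whenever finitely many coordinates of $\sqrt\eps W$ are uniformly close to those of $\int_0^\cdot\psi\dd s$ (Proposition~\ref{prop:quasi}).
\end{itemize}
In the second point, the only object to be approximated is one deterministic function in $L^2$. For this reason neither compactness of $V\hookrightarrow H$ nor regularity in time is needed.

Besides elementary stochastic calculus, the proof relies on three results: It\^o's formula for the squared norm, Schilder's theorem, and the existence theorem of \cite{AV}. The last one is needed already to define $Y^\eps$. We apply it once more, with zero noise, to solve the skeleton equation for bounded controls. No result of \cite{TV} is used.

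Several ingredients have a history. Deducing an LDP from Schilder's theorem and an estimate like Proposition~\ref{prop:quasi} is the quasi-continuity method of Azencott \cite{Az} and Priouret \cite{Pr}; see \cite{BC} for a general account and \cite{ChM,Fa} for applications to SPDEs. The logarithm of the energy is a variant of the test function in \cite[Lem.~5.6.18]{DZ}, and subtracting the noise from an equation goes back at least to \cite{BT}. Liu \cite[Lem.~3.1--3.3]{Liu} passes from bounded to square integrable controls by a Cauchy sequence argument, as we do, and he uses integrals like the one displayed above, with a control in place of the noise. Approximating $B(\cdot,u^\psi)$ by simple functions occurs in \cite[Lem.~4.8]{TV}, and the interpolation argument in Lemma~\ref{lem:coefficients} is that of \cite[Prop.~4.5]{AV} and \cite[Lem.~3.8]{TV}. What we add is the common stability estimate and its application to the approximate solution above.

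\subsection*{Notation}
We put $\R_+\coloneqq[0,\infty)$. The space of Hilbert--Schmidt operators from $U$ to $H$ is denoted by $\HS$, and its norm by $\nn\cdot\nn$. Once $T$ is fixed, $L^p(E)$ stands for $L^p(0,T;E)$, and we drop the time variable from the coefficients, so that $A(u)$ is the function $t\mapsto A(t,u(t))$. The symbol $\lesssim_n$ means inequality up to a constant that depends only on $n$, $T$ and the data in Assumption~\ref{ass}.

\section{Main result}

\subsection{The critical variational setting}

Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of real separable Hilbert spaces with duality $\lb\cdot,\cdot\rb$. For $\beta\in(\frac12,1)$, the norm $\|\cdot\|_\beta$ of the complex interpolation space $[V^*,V]_\beta$ satisfies the standard inequality
\begin{equation}\label{eq:interpolation}
\|v\|_\beta\le K_\beta\|v\|_H^{2-2\beta}\|v\|_V^{2\beta-1},\qquad v\in V.
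\end{equation}
Let $W$ be a cylindrical Brownian motion on a real separable Hilbert space $U$. Augmenting the filtration changes neither the solutions nor their laws, so we assume the usual conditions. Solutions will have paths in the Banach space
\[
\MRS(0,T)\coloneqq C([0,T];H)\cap L^2(0,T;V),\qquad \|u\|_{\MRS(0,T)}\coloneqq\|u\|_{C([0,T];H)}+\|u\|_{L^2(0,T;V)}.
\]

\begin{assumption}\label{ass}
For $t\in\R_+$ and $v\in V$,
\[
A(t,v)=A_0(t,v)v-F(t,v)-f(t),\qquad B(t,v)=B_0(t,v)v+G(t,v)+g(t),
\]
and the following conditions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:meas} The maps $A_0\colon\R_+\times H\to\mathcal L(V,V^*)$, $B_0\colon\R_+\times H\to\mathcal L(V,\HS)$, $F\colon\R_+\times V\to V^*$ and $G\colon\R_+\times V\to\HS$ are Borel measurable, $f\in L^2_{\mathrm{loc}}(\R_+;V^*)$ and $g\in L^2_{\mathrm{loc}}(\R_+;\HS)$.
\item\label{it:lin} Given $n,T>0$, there are $\theta_{n,T},M_{n,T}>0$ such that
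\[
\lb A_0(t,u)v,v\rb-\tfrac12\nn B_0(t,u)v\nn^2\ge\theta_{n,T}\|v\|_V^2-M_{n,T}\|v\|_H^2
\]
whenever $t\in[0,T]$, $v\in V$ and $\|u\|_H\le n$.
\item\label{it:lip} There are $\rho_1,\dots,\rho_m\ge0$ and $\beta_1,\dots,\beta_m\in(\frac12,1)$ with
\begin{equation}\label{eq:critical}
(2\beta_j-1)(1+\rho_j)\le1,\qquad j=1,\dots,m,
\end{equation}
and for all $n,T>0$ there is $C_{n,T}$ such that
\begin{align*}
\|A_0(t,u)w\|_{V^*}+\nn B_0(t,u)w\nn&\le C_{n,T}\|w\|_V,\\
\|(A_0(t,u)-A_0(t,v))w\|_{V^*}+\nn(B_0(t,u)-B_0(t,v))w\nn&\le C_{n,T}\|u-v\|_H\|w\|_V,\\
\|F(t,u)\|_{V^*}+\nn G(t,u)\nn&\le C_{n,T}\textstyle\sum_j(1+\|u\|_{\beta_j}^{\rho_j+1}),\\
\|F(t,u)-F(t,v)\|_{V^*}+\nn G(t,u)-G(t,v)\nn&\le C_{n,T}\textstyle\sum_j(1+\|u\|_{\beta_j}^{\rho_j}+\|v\|_{\beta_j}^{\rho_j})\|u-v\|_{\beta_j}
\end{align*}
whenever $t\in[0,T]$, $u,v,w\in V$ and $\|u\|_H,\|v\|_H\le n$.
\end{enumerate}
\end{assumption}

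This is \cite[Ass.~2.2]{TV}, with the two lists of exponents for $F$ and $G$ merged into one. We call $(A,B)$ \emph{coercive} if for every $T>0$ there are $\theta,M>0$ and $\phi\in L^2(0,T)$ with
\begin{equation}\label{eq:coercive}
\lb A(t,v),v\rb-\tfrac12\nn B(t,v)\nn^2\ge\theta\|v\|_V^2-M\|v\|_H^2-|\phi(t)|^2,\qquad t\in[0,T],\ v\in V.
\end{equation}

A \emph{strong solution} to \eqref{eq:SPDE} on $[0,T]$ is a progressively measurable $V$-valued process, with paths a.s.\ in $\MRS(0,T)$, that a.s.\ satisfies the integrated form of \eqref{eq:SPDE} in $V^*$ for all $t\in[0,T]$. The integrals exist by Lemma~\ref{lem:coefficients} below. We quote the following result from \cite[Th.~3.5]{AV}.

\begin{theorem}\label{th:AV}
Let $(A,B)$ be coercive and satisfy Assumption~\ref{ass}. For all $x\in H$ and $T>0$, the equation $\ddd u=-A(t,u)\dd t+B(t,u)\dd W$, $u(0)=x$, has a unique strong solution on $[0,T]$.
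\end{theorem}

For $\eps\in(0,1]$ the pair $(A,\sqrt\eps B)$ inherits these hypotheses, so \eqref{eq:SPDE} has a unique strong solution $Y^\eps$.

\subsection{Statement of the main result}

\begin{definition}\label{def:LDP}
Random variables $(Y^\eps)$ in a Polish space $\mathcal E$ satisfy the \emph{LDP with rate function} $I\colon\mathcal E\to[0,\infty]$ if
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:compact} $\{I\le\ell\}$ is compact for every $\ell\in\R_+$,
\item\label{it:lower} $\liminf_{\eps\downarrow0}\eps\log\P(Y^\eps\in E)\ge-\inf_EI$ for every open $E\subset\mathcal E$,
\item\label{it:upper} $\limsup_{\eps\downarrow0}\eps\log\P(Y^\eps\in E)\le-\inf_EI$ for every closed $E\subset\mathcal E$.
\end{enumerate}
\end{definition}

The \emph{skeleton equation} with control $\psi\in L^2(0,T;U)$ is
\begin{equation}\label{eq:skeleton}
u'(t)=-A(t,u(t))+B(t,u(t))\psi(t),\qquad u(0)=x.
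\end{equation}
By a strong solution we mean a function $u\in\MRS(0,T)$ that satisfies the integrated equation in $V^*$ for all $t\in[0,T]$. We will prove the following theorem.

\begin{theorem}[Theewis--Veraar]\label{th:main}
Let $(A,B)$ be coercive and satisfy Assumption~\ref{ass}, and let $x\in H$ and $T>0$. Then \eqref{eq:skeleton} has a unique strong solution $u^\psi$ for each $\psi\in L^2(0,T;U)$, and $(Y^\eps)_{\eps\in(0,1]}$ satisfies the LDP on $\MRS(0,T)$ with rate function
\[
I(z)=\inf\Big\{\tfrac12\|\psi\|_{L^2(0,T;U)}^2:\psi\in L^2(0,T;U),\ u^\psi=z\Big\},\qquad\inf\varnothing\coloneqq\infty.
\]
\end{theorem}

From here on, Assumption~\ref{ass} is in force and $x$ and $T$ are fixed. We write $\MRS\coloneqq\MRS(0,T)$, $\theta_n\coloneqq\theta_{n,T}$, $M_n\coloneqq M_{n,T}$ and
\[
S_R\coloneqq\big\{\psi\in L^2(U):\tfrac12\|\psi\|_{L^2(U)}^2\le R\big\},\qquad R>0.
\]

\section{Stability and well-posedness of the skeleton equation}\label{sec:stability}

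In this section we prove the stability estimate, for \eqref{eq:SPDE} and \eqref{eq:skeleton} at once. Well-posedness of \eqref{eq:skeleton} is its first application.

\subsection{Estimates for the coefficients}

For $u,v\in V$ put $\Lambda(u,v)\coloneqq(1+\|u\|_V^2+\|v\|_V^2)^{1/2}$.

\begin{lemma}\label{lem:coefficients}
For every $n>0$ there are constants $c_n$ and $L_n$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:mono} If $t\in[0,T]$, $u,v\in V$, $\|u\|_H,\|v\|_H\le n$ and $w\coloneqq u-v$, then
\[
-2\lb A(t,u)-A(t,v),w\rb+\tfrac12\nn B(t,u)-B(t,v)\nn^2\le-\theta_n\|w\|_V^2+c_n\Lambda(u,v)^2\|w\|_H^2.
\]
\item\label{it:nemytskii} If $\|u\|_{\MRS},\|v\|_{\MRS}\le n$, then $A(u)\in L^2(V^*)$, $B(u)\in L^2(\HS)$ and
\[
\|A(u)-A(v)\|_{L^2(V^*)}+\|B(u)-B(v)\|_{L^2(\HS)}\le L_n\|u-v\|_{\MRS}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t,u,v,w$ be as in \ref{it:mono} and $\Lambda\coloneqq\Lambda(u,v)$. We have
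\[
A(u)-A(v)=A_0(u)w+\mathsf a,\qquad B(u)-B(v)=B_0(u)w+\mathsf b,
\]
where $\mathsf a\coloneqq(A_0(u)-A_0(v))v-F(u)+F(v)$ and $\mathsf b\coloneqq(B_0(u)-B_0(v))v+G(u)-G(v)$. With $\gamma_j\coloneqq2\beta_j-1\in(0,1)$, condition \eqref{eq:critical} reads $\gamma_j\rho_j\le1-\gamma_j$. Since $\Lambda\ge1$, \eqref{eq:interpolation} gives $1+\|u\|_{\beta_j}^{\rho_j}+\|v\|_{\beta_j}^{\rho_j}\lesssim_n\Lambda^{1-\gamma_j}$. By Assumption~\ref{ass}\ref{it:lip} and \eqref{eq:interpolation} for $w$,
\[
\varrho\coloneqq\|\mathsf a\|_{V^*}+\nn\mathsf b\nn\lesssim_n\Lambda\|w\|_H+\sum_j(\Lambda\|w\|_H)^{1-\gamma_j}\|w\|_V^{\gamma_j}.
\]
Young's inequality therefore provides, for each $\sigma>0$, a constant $c_{n,\sigma}$ such that
\begin{equation}\label{eq:remainder}
\varrho^2\le\sigma\|w\|_V^2+c_{n,\sigma}\Lambda^2\|w\|_H^2.
\end{equation}
By Assumption~\ref{ass}\ref{it:lin}, the left-hand side in \ref{it:mono} is at most
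\[
-2\lb A_0(u)w,w\rb+\nn B_0(u)w\nn^2+2\varrho\|w\|_V+\varrho^2\le-\tfrac32\theta_n\|w\|_V^2+2M_n\|w\|_H^2+(1+\tfrac2{\theta_n})\varrho^2.
\]
Choosing $\sigma$ with $(1+\frac2{\theta_n})\sigma=\frac12\theta_n$ proves \ref{it:mono}.

Next, \eqref{eq:remainder} with $\sigma=1$ and the boundedness of $A_0(u)$ and $B_0(u)$ give
\[
\|A(u)-A(v)\|_{V^*}^2+\nn B(u)-B(v)\nn^2\lesssim_n\|w\|_V^2+\Lambda^2\|w\|_H^2.
\]
For $u,v$ as in \ref{it:nemytskii} we have $\int_0^T\Lambda(u,v)^2\dd t\le T+2n^2$, so integration in time yields the Lipschitz estimate. Integrability follows by taking $v=0$, because $A(0)=-F(0)-f\in L^2(V^*)$ and $B(0)=G(0)+g\in L^2(\HS)$.
\end{proof}

\subsection{A logarithmic energy inequality}

The next definition allows us to treat noise and controls together.

\begin{definition}\label{def:driver}
Let $R>0$. An \emph{$R$-driver} $Z$ is one of the following integrators:
\begin{enumerate}
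\item[\textup{(S)}] $\ddd Z=\sqrt\eps\dd W$ with $\eps\in(0,\frac18]$;
\item[\textup{(D)}] $\ddd Z=\varphi\dd t$ with $\varphi\in S_R$, in which case we set $\eps\coloneqq0$ and take all processes to be non-random.
\end{enumerate}
An event is \emph{exceptional} if it has probability at most $e^{-R/\eps}$ in case \textup{(S)}, and if it is empty in case \textup{(D)}.
\end{definition}

We write $\ddd v=a\dd t+b\dd Z$ if $v$ has paths in $\MRS$, $v(0)$ is non-random and
\[
v(t)=v(0)+\int_0^ta\dd s+\int_0^tb\dd Z,\qquad t\in[0,T].
\]
Here $b$ has paths in $L^2(\HS)$, $a$ is the sum of two processes with paths in $L^2(V^*)$ and $L^1(H)$, and all processes are progressively measurable. In this notation, \eqref{eq:SPDE} and \eqref{eq:skeleton} (with control $\varphi$) are the cases (S) and (D) of
\begin{equation}\label{eq:driven}
\ddd X=-A(X)\dd t+B(X)\dd Z,\qquad X(0)=x.
\end{equation}

\begin{lemma}\label{lem:energy}
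Let $Z$ be an $R$-driver, let $\ddd v=a\dd t+b\dd Z$ and let $\eta,\vartheta>0$. Put
\[
y(t)\coloneqq\eta^2+\|v(t)\|_H^2+\vartheta\int_0^t\|v\|_V^2\dd s.
\]
Then, outside an exceptional event,
\begin{equation}\label{eq:energy}
\log\frac{y(t)}{y(0)}\le16R+\int_0^t\frac{2\lb a,v\rb+\vartheta\|v\|_V^2+\frac14\nn b\nn^2}{y}\dd s\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $h\coloneqq b^*v/(8y)$, a process with paths in $L^2(U)$. By Lemma~\ref{lem:Ito},
\[
\ddd y=\big(2\lb a,v\rb+\vartheta\|v\|_V^2+\eps\nn b\nn^2\big)\dd t+16y\,(h,\ddd Z)_U.
\]
As $y\ge\eta^2$, we may apply the scalar It\^o formula to $\log y$. Its second order term is non-positive, so
\begin{equation}\label{eq:log}
\log\frac{y(t)}{y(0)}\le\int_0^t\frac{2\lb a,v\rb+\vartheta\|v\|_V^2+\eps\nn b\nn^2}{y}\dd s+16\int_0^t(h,\ddd Z)_U.
\end{equation}
We claim that, outside an exceptional event,
\begin{equation}\label{eq:young}
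N(t)\coloneqq\int_0^t(h,\ddd Z)_U-\frac12\int_0^t\|h\|_U^2\dd s\le R\qquad\text{for all }t\in[0,T].
\end{equation}
In case (D) this follows from $(h,\varphi)_U\le\frac12\|h\|_U^2+\frac12\|\varphi\|_U^2$. In case (S), $e^{N/\eps}$ is the stochastic exponential of $\eps^{-1/2}\int_0^\cdot(h,\ddd W)_U$. It is thus a positive supermartingale starting at $1$, and the maximal inequality gives $\P(\sup_tN(t)>R)\le e^{-R/\eps}$.

Finally, $\|v\|_H^2\le y$ implies $8\|h\|_U^2\le\nn b\nn^2/(8y)$. Inserting \eqref{eq:young} into \eqref{eq:log} and using $\eps\le\frac18$, we obtain \eqref{eq:energy}.
\end{proof}

\subsection{Stability}

Consider a process $\wt X$ that solves \eqref{eq:driven} up to error terms:
\begin{equation}\label{eq:approx}
\ddd\wt X=(-A(\wt X)+p+q)\dd t+(B(\wt X)+r)\dd Z,\qquad\wt X(0)=x.
\end{equation}
We measure the errors by the a.s.\ finite random variable
\[
\Delta\coloneqq\|p\|_{L^2(V^*)}+\|q\|_{L^1(H)}+\|r\|_{L^2(\HS)}.
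\]

\begin{proposition}[Stability]\label{prop:stability}
For all $R,n>0$ there is a constant $C=C(R,n)\ge1$ with the following property. Let $Z$ be an $R$-driver, let $X$ and $\wt X$ satisfy \eqref{eq:driven} and \eqref{eq:approx}, and let $\eta\in(0,1/C)$. Then, outside an exceptional event,
\[
\|\wt X\|_{\MRS}\le n\ \text{ and }\ \Delta\le\eta\qquad\Longrightarrow\qquad\|\wt X-X\|_{\MRS}\le C\eta.
\]
\end{proposition}

\begin{proof}
Put
\[
\vartheta\coloneqq\tfrac12\theta_{n+1},\qquad\kappa\coloneqq c_{n+1}\big(T+2(n+1)^2\big)+\vartheta^{-1}+2,\qquad C\coloneqq(1+\vartheta^{-1/2})e^{8R+\kappa/2}.
\]
We apply Lemma~\ref{lem:energy} to $v\coloneqq\wt X-X$, for which $y(0)=\eta^2$ and
\[
a=-(A(\wt X)-A(X))+p+q,\qquad b=B(\wt X)-B(X)+r.
\]
The rest of the argument is pathwise. Fix an outcome for which \eqref{eq:energy} holds, $\|\wt X\|_{\MRS}\le n$ and $\Delta\le\eta$. The function $t\mapsto\|v\|_{\MRS(0,t)}$ is continuous and non-decreasing, and it vanishes at $0$. Let $\tau$ be the largest $t\in[0,T]$ at which it is at most $1$. Then both $X$ and $\wt X$ have norm at most $n+1$ in $\MRS(0,\tau)$. By Lemma~\ref{lem:coefficients}\ref{it:mono}, a.e.\ on $[0,\tau]$,
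\begin{align*}
2\lb a,v\rb+\vartheta\|v\|_V^2+\tfrac14\nn b\nn^2
&\le-\vartheta\|v\|_V^2+c_{n+1}\Lambda(\wt X,X)^2\|v\|_H^2+2\lb p+q,v\rb+\tfrac12\nn r\nn^2\\
&\le c_{n+1}\Lambda(\wt X,X)^2\|v\|_H^2+\vartheta^{-1}\|p\|_{V^*}^2+2\|q\|_H\|v\|_H+\tfrac12\nn r\nn^2.
\end{align*}
Since $y$ dominates each of $\|v\|_H^2$, $\eta^2$ and $2\eta\|v\|_H$, it follows that for $t\le\tau$ the integral in \eqref{eq:energy} is at most
\[
\int_0^\tau\Big(c_{n+1}\Lambda(\wt X,X)^2+\frac{\|p\|_{V^*}^2}{\vartheta\eta^2}+\frac{\|q\|_H}{\eta}+\frac{\nn r\nn^2}{2\eta^2}\Big)\dd s\le\kappa.
\]
Hence $y\le\eta^2e^{16R+\kappa}$ on $[0,\tau]$, and so $\|v\|_{\MRS(0,\tau)}\le C\eta<1$. By continuity this forces $\tau=T$.
\end{proof}

\subsection{Global well-posedness}

\begin{theorem}\label{th:skeleton}
For each $\psi\in L^2(U)$, equation \eqref{eq:skeleton} has at most one strong solution. If $(A,B)$ is coercive, it has exactly one.
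\end{theorem}

\begin{proof}
Choose $R$ with $\psi\in S_R$. Uniqueness follows from case (D) of Proposition~\ref{prop:stability} with $\Delta=0$, on letting $\eta\downarrow0$. Now assume \eqref{eq:coercive}.

Suppose first that $\psi$ is bounded, and take a bounded Borel version, extended by zero to $\R_+$. Consider the pair $(A-B\psi,0)$. Its drift has the form required in Assumption~\ref{ass}, with $A_0(t,u)v$, $F$ and $f$ replaced by
\[
A_0(t,u)v-(B_0(t,u)v)\psi(t),\qquad F+G\psi,\qquad f+g\psi.
\]
Conditions \ref{it:meas} and \ref{it:lip} are inherited,\footnote{A Borel map from a Polish space to a metric space has separable range, so sums and products of the operator-valued coefficients are again Borel.} because $\|b\psi(t)\|_H\le\|\psi\|_\infty\nn b\nn$ for $b\in\HS$. Condition \ref{it:lin} and coercivity are inherited because
\[
(b\psi(t),v)_H\le\tfrac12\nn b\nn^2+\tfrac12\|\psi\|_\infty^2\|v\|_H^2,
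\]
which we use with $b=B_0(t,u)v$ and $b=B(t,v)$, respectively. So Theorem~\ref{th:AV} applies to this pair, and almost every path of the resulting process solves \eqref{eq:skeleton}.

For general $\psi$, let $u_k$ be the solution with control $\psi_k\coloneqq\psi\one_{\{\|\psi\|_U\le k\}}\in S_R$. Apply Lemma~\ref{lem:energy} to $u_k$ with $\ddd Z=\psi_k\dd t$, $\eta=1$ and $\vartheta=\theta$. By \eqref{eq:coercive}, the numerator in \eqref{eq:energy} is at most $2M\|u_k\|_H^2+2|\phi|^2$, so the integrand is at most $2M+2|\phi|^2$. Thus $(u_k)$ is bounded in $\MRS$, and by Lemma~\ref{lem:coefficients}\ref{it:nemytskii}, $(B(u_k))$ is bounded in $L^2(\HS)$.

For the driver $\ddd Z=\psi_l\dd t$, the function $u_k$ satisfies \eqref{eq:approx} with $p=0$, $r=0$ and $q=B(u_k)(\psi_k-\psi_l)$. Therefore
\[
\Delta\le\|B(u_k)\|_{L^2(\HS)}\|\psi_k-\psi_l\|_{L^2(U)}\to0\qquad\text{as }k,l\to\infty.
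\]
By Proposition~\ref{prop:stability}, $(u_k)$ is a Cauchy sequence in $\MRS$. Let $u$ be its limit. Lemma~\ref{lem:coefficients}\ref{it:nemytskii} shows that $A(u_k)\to A(u)$ in $L^2(V^*)$ and $B(u_k)\psi_k\to B(u)\psi$ in $L^1(H)$. Hence $u$ solves \eqref{eq:skeleton}.
\end{proof}

\section{Proof of the large deviation principle}

\subsection{Quasi-continuous dependence on the driver}

Fix an orthonormal basis $(e_k)$ of $U$, and let $W_k(t)\coloneqq W(\one_{(0,t]}\otimes e_k)$ be the associated independent Brownian motions. Let $\WW$ be the space of sequences $w=(w_k)$ of continuous functions $w_k\colon[0,T]\to\R$ with $w_k(0)=0$, with the topology of uniform convergence in each coordinate. If $\dim U<\infty$, these sequences are finite. Define elements of $\WW$ by
\[
\wh W\coloneqq(W_k)_k,\qquad\wh\psi\coloneqq\Big(\int_0^\cdot(\psi(s),e_k)_U\dd s\Big)_k,\quad\psi\in L^2(U).
\]
The map $\psi\mapsto\wh\psi$ is injective. The \emph{path} $\wh Z$ of a driver is $\sqrt\eps\,\wh W$ in case (S) and $\wh\varphi$ in case (D).

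\begin{proposition}[Quasi-continuity]\label{prop:quasi}
Let $\psi\in L^2(U)$, let $u^\psi$ be a strong solution to \eqref{eq:skeleton}, and let $R,\delta>0$. Then $\wh\psi$ has an open neighbourhood $O\subset\WW$ such that
\begin{equation}\label{eq:quasi-S}
\P\big(\sqrt\eps\,\wh W\in O,\ \|Y^\eps-u^\psi\|_{\MRS}>\delta\big)\le e^{-R/\eps}\qquad\text{for all }\eps\in(0,\tfrac18],
\end{equation}
and
\begin{equation}\label{eq:quasi-D}
\|u^\varphi-u^\psi\|_{\MRS}\le\delta\qquad\text{for all }\varphi\in S_R\text{ with }\wh\varphi\in O.
\end{equation}
Here $Y^\eps$ and $u^\varphi$ are any strong solutions to the respective equations.
\end{proposition}

\begin{proof}
Write $u\coloneqq u^\psi$ and $n\coloneqq\|u\|_{\MRS}+1$. Let $C=C(R,n)$ be as in Proposition~\ref{prop:stability}, and fix $\eta\in(0,1/C)$ with $(C+1)\eta\le\delta$.

Step functions are dense in $L^2(\HS)$, and the operators $(\cdot,e_k)_Uv$ with $v\in V$ span a dense subspace of $\HS$. Hence there is a finite sum
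\[
\Phi=\sum_i\one_{(s_i,t_i]}\,(\cdot,e_{k_i})_U\,v_i,\qquad0\le s_i<t_i\le T,\quad v_i\in V,
\]
such that
\begin{equation}\label{eq:Phi}
(1+\|\psi\|_{L^2(U)})\,\|B(u)-\Phi\|_{L^2(\HS)}\le\tfrac12\eta.
\end{equation}
The formula
\[
(\Gamma w)(t)\coloneqq\sum_i\big(w_{k_i}(t\wedge t_i)-w_{k_i}(t\wedge s_i)\big)v_i
\]
defines a continuous map $\Gamma\colon\WW\to C([0,T];V)\hookrightarrow\MRS$. It satisfies $\Gamma\wh\psi=\int_0^\cdot\Phi\psi\dd s$, and $\Gamma\wh Z=\int_0^\cdot\Phi\dd Z$ for every driver $Z$. We take
\[
O\coloneqq\big\{w\in\WW:(1+L_n)\|\Gamma w-\Gamma\wh\psi\|_{\MRS}<\tfrac12\eta\big\}.
\]

Let $Z$ be any $R$-driver, let $X$ solve \eqref{eq:driven}, and put $\wt X\coloneqq u+\Gamma\wh Z-\Gamma\wh\psi$. This process is progressively measurable, has paths in $\MRS$, starts at $x$, and satisfies
\[
\ddd\wt X=\big(-A(u)+(B(u)-\Phi)\psi\big)\dd t+\Phi\dd Z.
\]
So \eqref{eq:approx} holds with
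\[
p=A(\wt X)-A(u),\qquad q=(B(u)-\Phi)\psi,\qquad r=\Phi-B(\wt X).
\]
On the event $\{\wh Z\in O\}$ we have $\|\wt X-u\|_{\MRS}<\eta<1$, hence $\|\wt X\|_{\MRS}\le n$. On the same event, Lemma~\ref{lem:coefficients}\ref{it:nemytskii} and \eqref{eq:Phi} give
\[
\Delta\le L_n\|\wt X-u\|_{\MRS}+(1+\|\psi\|_{L^2(U)})\|B(u)-\Phi\|_{L^2(\HS)}\le\eta.
\]
By Proposition~\ref{prop:stability}, outside an exceptional event, $\wh Z\in O$ implies $\|X-u\|_{\MRS}\le C\eta+\eta\le\delta$. This is \eqref{eq:quasi-S} in case (S) and \eqref{eq:quasi-D} in case (D).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
The skeleton equation is well-posed by Theorem~\ref{th:skeleton}. We check the three conditions of Definition~\ref{def:LDP}, using the LDP for $\sqrt\eps\,\wh W$ from Theorem~\ref{th:Schilder}. Its rate function $J$ has the compact sublevel sets $\wh S_R\coloneqq\{\wh\psi:\psi\in S_R\}=\{J\le R\}$.

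\ref{it:compact}: By \eqref{eq:quasi-D}, the map $\wh\psi\mapsto u^\psi$ is continuous from $\wh S_R$ to $\MRS$, so its image $\{u^\psi:\psi\in S_R\}$ is compact. Therefore $\{I\le\ell\}=\bigcap_{R>\ell}\{u^\psi:\psi\in S_R\}$ is compact too.

\ref{it:lower}: Let $E$ be open and let $\psi$ be such that $u^\psi\in E$. Choose $R>J(\wh\psi)$, and $\delta>0$ such that $E$ contains the closed $\delta$-ball around $u^\psi$. With $O$ from Proposition~\ref{prop:quasi},
\[
\P(Y^\eps\in E)\ge\P(\sqrt\eps\,\wh W\in O)-e^{-R/\eps},\qquad\eps\in(0,\tfrac18].
\]
Theorem~\ref{th:Schilder} gives $\liminf_{\eps\downarrow0}\eps\log\P(\sqrt\eps\,\wh W\in O)\ge-J(\wh\psi)>-R$, so the last term is negligible and
\[
\liminf_{\eps\downarrow0}\eps\log\P(Y^\eps\in E)\ge-\tfrac12\|\psi\|_{L^2(U)}^2.
\]
Now take the supremum over all such $\psi$.

\ref{it:upper}: Let $E$ be closed. We may assume that $\inf_EI>0$. Let $0<R<\inf_EI$. For each $\psi\in S_R$ we have $u^\psi\notin E$, so some closed ball around $u^\psi$ is disjoint from $E$. By \eqref{eq:quasi-S}, $\wh\psi$ has an open neighbourhood $O_\psi$ with
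\[
\P(\sqrt\eps\,\wh W\in O_\psi,\ Y^\eps\in E)\le e^{-R/\eps},\qquad\eps\in(0,\tfrac18].
\]
Finitely many of these sets, say $N$, cover $\wh S_R$. If $O$ is their union, then
\[
\P(Y^\eps\in E)\le Ne^{-R/\eps}+\P(\sqrt\eps\,\wh W\notin O).
\]
The set $\WW\setminus O$ is closed and $J>R$ on it. Theorem~\ref{th:Schilder} thus yields $\limsup_{\eps\downarrow0}\eps\log\P(Y^\eps\in E)\le-R$, and it remains to let $R\uparrow\inf_EI$.
\end{proof}

\begin{remark}
Coercivity \eqref{eq:coercive} served only to guarantee that $Y^\eps$ and $u^\psi$ exist. So we have also proved the following. If Assumption~\ref{ass} holds, \eqref{eq:SPDE} has a strong solution on $[0,T]$ for all small $\eps$, and \eqref{eq:skeleton} has one for every $\psi\in L^2(U)$, then the conclusion of Theorem~\ref{th:main} holds. No a priori bound for controlled stochastic equations is needed. Such a bound is a hypothesis of the non-coercive LDP in \cite{Th}, which on the other hand admits more general drifts than we do.
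\end{remark}

\appendix

\section{Two classical results}

The first result is It\^o's formula for the squared norm in the version of Pardoux \cite[Th.~3.1 p.~57, Th.~3.3 p.~59]{Par}, which allows a part of the drift to lie in $L^1(H)$.

\begin{lemma}\label{lem:Ito}
Let $v,a_1,a_2,b$ be progressively measurable processes with paths a.s.\ in $\MRS$, $L^2(V^*)$, $L^1(H)$ and $L^2(\HS)$, respectively, and put $a\coloneqq a_1+a_2$. Suppose that a.s.
\[
v(t)=v(0)+\int_0^ta\dd s+\int_0^tb\dd W,\qquad t\in[0,T].
\]
Then a.s., for all $t\in[0,T]$,
\[
\|v(t)\|_H^2=\|v(0)\|_H^2+\int_0^t\big(2\lb a,v\rb+\nn b\nn^2\big)\dd s+2\int_0^t(b^*v,\ddd W)_U.
\]
\end{lemma}

In Lemma~\ref{lem:energy} it is applied with diffusion coefficient $\sqrt\eps\,b$ in case (S). In case (D) the diffusion coefficient is zero and $b\varphi\in L^1(H)$ is part of the drift.

The second result is Schilder's theorem for countably many independent Brownian motions.

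\begin{theorem}\label{th:Schilder}
The family $(\sqrt\eps\,\wh W)_{\eps>0}$ satisfies the LDP on $\WW$ with the rate function $J$ given by $J(\wh\psi)=\frac12\|\psi\|_{L^2(U)}^2$ for $\psi\in L^2(U)$, and $J=\infty$ at all other points. In particular, $J$ has compact sublevel sets.
\end{theorem}

\begin{proof}
By \cite[Th.~5.2.3]{DZ}, the first $d$ coordinates satisfy the LDP with rate function $J_d(w)=\frac12\sum_{k\le d}\|w_k'\|_{L^2(0,T)}^2$, read as $\infty$ unless $w_1,\dots,w_d\in H^1(0,T)$. The Dawson--G\"artner theorem \cite[Th.~4.6.1]{DZ} then gives the LDP on the product space $\WW$ with rate function $\sup_dJ_d$, which equals $J$ by Parseval's identity.
\end{proof}

\end{document}
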